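\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\bG}{\boldsymbol\Gamma}
\allowdisplaybreaks

\title{\bf\Large Multiple testing of cross-covariance functions: the exact dependence condition and the optimal range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

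\begin{abstract}
Fang, Jiang and Qiao (2024) estimate a functional network by testing all cross-covariance functions of $p$ random curves. Their main theorem requires $p$ to be polynomial in the sample size $n$, eigenvalues that are distinct and decay polynomially, and pairwise restrictions on the correlations of the test statistics. We consider nondegenerate sub-Gaussian curves with bounded kurtosis, and assume no eigenvalue gap or decay. When $\log p=o(n^{1/3})$, we show that their procedure, at any level $\alpha\le1/2$, controls the false discovery proportion if and only if the average correlation of the null statistics tends to zero. This holds automatically when a vanishing fraction of the pairs are edges, whatever their strength and arrangement. The range of $p$ is optimal for the procedure, and an explicit adjustment of the p-values extends the characterization to $\log p=o(n)$. We also treat error-contaminated curves. Counterexamples show that neither nondegeneracy nor bounded kurtosis can be dropped, and that the earlier theorem needs an additional hypothesis.
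\end{abstract}

\section{Introduction}

In neuroimaging and time-course genomics, each subject contributes one curve for each of many regions or genes. The data are i.i.d. vectors $\mathbf X_i=(X_{i1},\dots,X_{ip})$, $i=1,\dots,n$, of random functions on a compact interval $\mathcal U$. The functional covariance network joins $j$ and $k$ when $\Sigma_{jk}(u,v)=\Cov\{X_{ij}(u),X_{ik}(v)\}$ is not zero. Recovering it amounts to testing the $Q=p(p-1)/2$ hypotheses
\[
H_{0,jk}:\Sigma_{jk}=0\quad\text{vs}\quad H_{1,jk}:\Sigma_{jk}\ne0,\qquad 1\le j<k\le p .
\]

Fang, Jiang and Qiao (2024), henceforth FJQ, compare Hilbert--Schmidt statistics with estimated chi-squared mixtures and apply a truncated version of the rule of Benjamini and Hochberg (1995). Their Theorem 2 asserts asymptotic control of the false discovery proportion (FDP) and rate (FDR) for sub-Gaussian curves under three restrictions. The dimension satisfies $p\lesssim n^\kappa$. The weights of each null mixture are distinct and decay polynomially. Finally, the normal scores $\zeta_q$ of the statistics satisfy
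\begin{equation}\label{old}
\max_{q\ne q'}|\Corr(\zeta_q,\zeta_{q'})|\le c_\zeta<1,\quad
\max_q\big|\{q'\ne q:|\Corr(\zeta_q,\zeta_{q'})|\ge(\log Q)^{-2-\gamma}\}\big|=o(Q^\nu),
\end{equation}
with $\gamma>0$ and $0<\nu<(1-c_\zeta)/(1+c_\zeta)$. We determine how much of this is needed, and make three contributions.

\begin{itemize}
\item First, we remove the gap and decay conditions, and replace \eqref{old} by a condition that is necessary and sufficient: the average null correlation tends to zero, at any rate. Every network with $o(p^2)$ edges satisfies it.
\item Second, we enlarge the range to $\log p=o(n^{1/3})$ and show that the procedure can have FDR tending to one outside this range. Adjusted p-values are valid for $\log p=o(n)$.
\item Third, we examine the two assumptions that we add to those of FJQ, namely nondegenerate null laws and bounded kurtosis. The latter holds for all jointly Gaussian curves. If either is dropped, even FDR control can fail. We also give a model that meets every hypothesis of Theorem 2 of FJQ and violates its FDP conclusion.
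\end{itemize}

Our work builds on several lines of research. The truncated threshold, and the second-moment argument over a grid of thresholds, come from Liu (2013). Cai and Liu (2016) treat scalar correlations under sparsity conditions. Liu and Shao (2014) found the transition at $n^{1/3}$ for $Q$ scalar $t$-tests with four moments. They reach that boundary when most pairs of tests are independent, while under a correlation condition of the type \eqref{old} they require $\log Q=O(n^a)$ with $a<3/23$. Azriel and Schwartzman (2015) showed that average correlation governs the convergence of the empirical distribution of normal variables. Under unrestricted Gaussian dependence, the Benjamini--Hochberg rule can exceed its level (Dobriban, 2026; Lei, 2026), although its FDR is $O\{\alpha\log(1/\alpha)\}$ (Wei, 2026). For functional time series, exponentially large dimensions have been reached for global testing (Chang et al., 2026) and for familywise error control (B\"ucher and Decker, 2026). Relative Gaussian approximation for norms of sums goes back at least to Bentkus (1987) and Bentkus and Ra\v ckauskas (1990). We use Lindeberg's replacement method in that spirit.

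The main new step concerns dependence. Under bounded kurtosis, two inequalities for fourth moments (Lemmas \ref{L5} and \ref{L6}) show that many null statistics can be strongly dependent only if there are many detectable edges. Those edges raise the p-value threshold to a level at which the dependence averages out.

Section \ref{S2} gives the results for fully observed curves and Section \ref{S3} those for contaminated curves. Section \ref{S4} lists what remains open. The proofs are in the appendices.

We write $\|\cdot\|$ for the norm of any Hilbert space, so that it is the Hilbert--Schmidt norm on operators and tensors. The operator and trace norms are $\|\cdot\|_\op$ and $\|\cdot\|_1$, and $a^{\otimes2}=a\otimes a$. For $G\sim N(0,\Gamma)$, let $H_\Gamma(x)=\PP(\|G\|\ge x)$. Limits are taken as $n\to\infty$ with $p=p_n\to\infty$, and the law of the data may depend on $n$. The positive constants $c$ and $C$ may change from line to line and do not depend on $n$, $p$ or the hypothesis.

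\section{Tests for fully observed curves}\label{S2}

\subsection{A single cross-covariance function}

Index the hypotheses by $q=(j,k)$ with $j<k$. Let $\cH_0$ be the set of true nulls and $Q_0=|\cH_0|$. Put $Z_{ij}=X_{ij}-\E X_{ij}$ and $W_{iq}=Z_{ij}\otimes Z_{ik}$, and omit $i$ for a generic observation. Define
\[
\Sigma_q=\E W_q,\qquad \Gamma_{qq'}=\Cov(W_q,W_{q'}),\qquad\Gamma_q=\Gamma_{qq},\qquad\lambda_q=\|\Gamma_q\|_\op .
\]
With $\widehat W_{iq}=(X_{ij}-\bar X_j)\otimes(X_{ik}-\bar X_k)$, the statistic and p-value of FJQ are given by
\[
\widehat\Sigma_q=\frac1{n-1}\sum_i\widehat W_{iq},\quad
\widehat\Gamma_q=\frac1n\sum_i(\widehat W_{iq}-\widehat\Sigma_q)^{\otimes2},\quad
T_q=n\|\widehat\Sigma_q\|^2,\quad \pv_q=H_{\widehat\Gamma_q}(T_q^{1/2}).
\]
Rescaling a curve does not change the p-values, so we normalize $\E\|Z_j\|^2=1$. Then $\|\Sigma_{jk}\|\le1$. Let $K\ge1$ be a fixed constant.

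\begin{condition}\label{C1}
$\E\exp(\|Z_j\|^2/K)\le2$ for every $j$.
\end{condition}
\begin{condition}\label{C2}
$\lambda_q\ge1/K$ for every $q\in\cH_0$.
\end{condition}

Condition \ref{C1} follows from the sub-Gaussian condition of FJQ with a uniform constant, by Jensen's inequality applied to the Karhunen--Lo\`eve expansion. For jointly Gaussian curves, Condition \ref{C2} holds if the first principal component of each curve explains at least a fraction $K^{-1/2}$ of its variance.

\begin{theorem}\label{T1}
Assume Conditions \ref{C1} and \ref{C2}. For each $\epsilon>0$ there are $c,C>0$ such that, for large $n$, all $q\in\cH_0$ and all $u\in(0,1]$ with $\ell=\log(e/u)\le cn$,
\[
\PP(\pv_q\le u)\le(1+\epsilon)\,u\exp(C\ell^{3/2}n^{-1/2}).
\]
\end{theorem}

\subsection{Simultaneous testing}

Let $R(u)=\sum_qI(\pv_q\le u)$ and $R_0(u)=\sum_{q\in\cH_0}I(\pv_q\le u)$. Put
\[
u_-=1-\Phi\{(2\log Q-2\log\log Q)^{1/2}\},\qquad u_{\rm f}=1-\Phi\{(2\log Q)^{1/2}\},
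\]
so that $Qu_-\asymp(\log Q)^{1/2}$ and $Qu_{\rm f}\asymp(\log Q)^{-1/2}$. On the p-value scale, the procedure of FJQ at a fixed level $\alpha\in(0,1)$ is the following.

\medskip\noindent{\bf Algorithm 1.} Call $u\in[u_-,1/2]$ \emph{admissible} if $Qu\le\alpha\{R(u)\vee1\}$. Let $\hat u$ be the largest admissible value, or $u_{\rm f}$ if there is none. Reject the hypotheses with $\pv_q\le\hat u$.
\medskip

Write $\FDP=R_0(\hat u)/\{R(\hat u)\vee1\}$ and $\FDR=\E(\FDP)$. We say that the procedure \emph{controls the FDP} if
\[
\PP(\FDP\le\alpha Q_0/Q+\varkappa)\to1\quad\text{for every }\varkappa>0 .
\]
This implies $\limsup(\FDR-\alpha Q_0/Q)\le0$. We measure dependence by
\[
\rho_{qq'}=\|\Gamma_{qq'}\|,\qquad\bar\rho=\Big(Q^{-2}\sum_{q,q'\in\cH_0}\rho_{qq'}^2\Big)^{1/2}.
\]

\begin{condition}\label{C3}
Every linear functional $L=\sum_j\langle x_j,Z_j\rangle$ satisfies $\E L^4\le K(\E L^2)^2$.
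\end{condition}

This is the bounded kurtosis condition of robust covariance estimation (Mendelson and Zhivotovskiy, 2020). It places no restriction on the covariance. It holds for all jointly Gaussian curves, and for all linear transformations of independent innovations with bounded kurtosis. Our main result is as follows.

\begin{theorem}\label{T2}
Assume Conditions \ref{C1}--\ref{C3} and $\log p=o(n^{1/3})$.\\
{\rm(i)} If $\bar\rho\to0$, then Algorithm 1 controls the FDP, and hence the FDR.\\
{\rm(ii)} If $\alpha\le1/2$ and Algorithm 1 controls the FDP, then $\bar\rho\to0$.
\end{theorem}

The next proposition interprets the criterion.

\begin{proposition}\label{P1}
{\rm(i)} Under Condition \ref{C3}, $\bar\rho\le KQ^{-1}\sum_{j,k=1}^p\|\Sigma_{jk}\|^2$. In particular, $\bar\rho\to0$ if $Q_0/Q\to1$, or if the largest eigenvalue of $\Cov(\mathbf X)$ is $o(p)$.\\
{\rm(ii)} Assume Conditions \ref{C1} and \ref{C2}. Suppose that each null $T_q$ has a continuous distribution function $F_q$, and let $\zeta_q=\Phi^{-1}\{F_q(T_q)\}$. Then $\bar\rho\to0$ if and only if $Q^{-2}\sum_{q,q'\in\cH_0}|\Corr(\zeta_q,\zeta_{q'})|\to0$.
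\end{proposition}

\begin{remark}\rm
By (ii), condition \eqref{old} implies $\bar\rho\to0$. By (i), Theorem \ref{T2} also covers independent groups of $o(p)$ identical curves, for which \eqref{old} fails. Two independent groups of $p/2$ identical curves give $\bar\rho\not\to0$.
\end{remark}

\subsection{The range of dimensions}

Beyond $\log p=o(n^{1/3})$, skewness can make the smallest p-values too small. To compensate, fix a nondecreasing function $\omega:[0,\infty]\to[0,1]$ with
\[
\omega(s)\to0\quad\text{and}\quad\omega(s)/\{s^{1/2}\log(1/s)\}\to\infty\qquad\text{as }s\downarrow0,
\]
for example $\omega(s)=\min(1,s^{2/5})$. The adjusted p-values are
\[
\pv_q^\circ=\exp\Big\{-\frac{\ell_q}{1+\omega(\ell_q/n)}\Big\},\qquad\ell_q=-\log\pv_q .
\]

\begin{theorem}\label{T3}
{\rm(i)} Suppose that $\limsup n^{-1/3}\log p>0$. There are bounded i.i.d. curves $X_1,\dots,X_p$, satisfying Conditions \ref{C1}--\ref{C3} and $\bar\rho\to0$, for which Algorithm 1 has $\limsup\FDR=1$.\\
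{\rm(ii)} Assume Conditions \ref{C1}--\ref{C3} and $\log p=o(n)$. Both assertions of Theorem \ref{T2} hold for Algorithm 1 applied to $\{\pv^\circ_q\}$. Moreover, for each $\epsilon>0$, this procedure rejects hypothesis $q$ with probability tending to one, uniformly over those $q$ with $\lambda_q\ge1/K$ and $\|\Sigma_q\|\ge(1+\epsilon)(2\lambda_qn^{-1}\log Q)^{1/2}$.
\end{theorem}

To first order, this signal size is the Bonferroni critical value computed from the true limiting null law. Thus the adjustment does not obtain validity by giving up power.

\subsection{The role of the conditions}

Conditions \ref{C2} and \ref{C3} do not appear in FJQ. Neither can be deleted.

\begin{proposition}\label{P2}
For each $\alpha\in(0,1)$ there are models with $p\le n$ in which Algorithm 1 behaves as follows.\\
{\rm(i)} Conditions \ref{C1} and \ref{C2} and all hypotheses of Theorem 2 of FJQ hold, but $\liminf\PP(\FDP=1)>0$.\\
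{\rm(ii)} Conditions \ref{C1} and \ref{C2} hold and $\bar\rho\to0$, but $\liminf\FDR>\alpha$.\\
{\rm(iii)} Conditions \ref{C1} and \ref{C3} hold and $\bar\rho\to0$, but $\FDR\to1$.
\end{proposition}

The proof in FJQ applies bivariate normal inequalities to $(\zeta_q,\zeta_{q'})$. This pair has normal margins but need not be bivariate normal, and part (i) exploits the difference. Condition \ref{C3} does become unnecessary if a condition like \eqref{old} is imposed on the operators $\Gamma_{qq'}$.

\begin{proposition}\label{P3}
Assume Conditions \ref{C1} and \ref{C2} and $\log p=o(n^{1/3})$. Let $c_0\in(0,1)$, $\gamma>0$ and $0<\nu<(1-c_0)/(1+c_0)$. Suppose that $\|\Gamma_{qq'}\|_\op\le c_0(\lambda_q\lambda_{q'})^{1/2}$ for distinct nulls, and that each null $q$ has at most $CQ^\nu$ nulls $q'$ with $\rho_{qq'}\ge(\log Q)^{-2-\gamma}$. Then Algorithm 1 controls the FDP.
\end{proposition}

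\section{Tests for error-contaminated curves}\label{S3}

Suppose that we only have surrogates $\widehat X_{ij}=X_{ij}+e_{ij}$, for instance smoothed discrete observations. The errors may depend arbitrarily on the data. Let $\widetilde\Sigma_q$ be the sample cross-covariance of the surrogates, let $\widetilde\Gamma_q$ be a random covariance operator, and put $\widetilde\pv_q=H_{\widetilde\Gamma_q}(n^{1/2}\|\widetilde\Sigma_q\|)$.

\begin{condition}\label{C4}
$\max_q\|\widetilde\Sigma_q-\widehat\Sigma_q\|=o_{\rm p}\{(n\log p)^{-1/2}\}$ and $\max_q\|\widetilde\Gamma_q-\widehat\Gamma_q\|_1=o_{\rm p}(1/\log p)$.
\end{condition}

\begin{theorem}\label{T4}
Assume Conditions \ref{C1}--\ref{C4} and $\log p=o(n^{1/3})$. Both assertions of Theorem \ref{T2} hold for Algorithm 1 applied to $\{\widetilde\pv_q\}$.
\end{theorem}

\begin{remark}\rm
Theorem 4 of FJQ calibrates with $\widetilde\Gamma_q=\widehat\Gamma_q$. It requires polynomial $p$ and an error $O_{\rm p}\{n^{-a}(\log p)^b\}$ with $a>1/2$, which together imply Condition \ref{C4}. Our condition also allows the calibration to be computed from the surrogates.
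\end{remark}

\section{Discussion}\label{S4}

The necessity in Theorem \ref{T2} concerns the FDP. We do not characterize the models in which only its mean is controlled. In particular, we leave open whether the FDR assertion of FJQ holds under \eqref{old} and Conditions \ref{C1} and \ref{C2} alone. The example behind Theorem \ref{T3}(i) is skewed, so Gaussian curves may allow a larger range without adjustment. Functional graphical models involve a separate pair of residuals for each hypothesis and are not treated here.

\section*{References}
\begin{description}\small\itemsep0pt
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\it Proc. Amer. Math. Soc.} 6, 170--176.
\item Azriel, D. and Schwartzman, A. (2015). The empirical distribution of a large number of correlated normal variables. {\it J. Amer. Statist. Assoc.} 110, 1217--1228.
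\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. {\it J. R. Stat. Soc. B} 57, 289--300.
\item Bentkus, V. (1987). On large deviations in Banach spaces. {\it Theory Probab. Appl.} 31, 627--632.
\item Bentkus, V. and Ra\v ckauskas, A. (1990). On probabilities of large deviations in Banach spaces. {\it Probab. Theory Related Fields} 86, 131--154.
\item Bonami, A. (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. {\it Ann. Inst. Fourier} 20, 335--402.
\item B\"ucher, A. and Decker, C. (2026). Simultaneous change-point inference for high-dimensional functional time series. arXiv:2609.05077.
\item Cai, T. T. and Liu, W. (2016). Large-scale multiple testing of correlations. {\it J. Amer. Statist. Assoc.} 111, 229--240.
\item Chang, J., Jiang, Q., Qiao, X. and Yang, L. (2026). Testing for functional white noise in high dimensions. arXiv:2607.20877.
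\item Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\item Fang, Q., Jiang, Q. and Qiao, X. (2024). Large-scale multiple testing of cross-covariance functions with applications to functional network models. arXiv:2407.19399.
\item Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\item Liu, W. (2013). Gaussian graphical model estimation with false discovery rate control. {\it Ann. Statist.} 41, 2948--2978.
\item Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. {\it Ann. Statist.} 42, 2003--2025.
\item Lust-Piquard, F. and Pisier, G. (1991). Non commutative Khintchine and Paley inequalities. {\it Ark. Mat.} 29, 241--260.
\item Mendelson, S. and Zhivotovskiy, N. (2020). Robust covariance estimation under $L_4$--$L_2$ norm equivalence. {\it Ann. Statist.} 48, 1648--1664.
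\item Pinelis, I. F. and Sakhanenko, A. I. (1986). Remarks on inequalities for large deviation probabilities. {\it Theory Probab. Appl.} 30, 143--148.
\item Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. {\it Far East J. Theor. Stat.} 48, 139--145.
\item Wang, Q. (2005). Limit theorems for self-normalized large deviation. {\it Electron. J. Probab.} 10, 1260--1285.
\item Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\end{description}

\appendix
\section{Proofs of the main results}

\subsection{Notation and auxiliary lemmas}

For $q\in\cH_0$, let $S_q=n^{-1/2}\sum_iW_{iq}$. Let $(G_q)_{q\in\cH_0}$ be centred Gaussian with covariance $\bG=(\Gamma_{qq'})_{q,q'\in\cH_0}$. Then $\|\bG\|=Q\bar\rho$, and $P_q=H_{\Gamma_q}(\|G_q\|)$ is uniform on $[0,1]$. Condition \ref{C1} gives $\E\exp(\|W_q\|/K)\le2$, so $\tr\Gamma_q$ and $\rho_{qq'}$ are bounded. Write $|\Delta|_*=\|\Delta\|+|\tr\Delta|\le2\|\Delta\|_1$ and $\bar\chi(t)=\PP(\chi_1^2\ge t)$. We abbreviate ``with probability tending to one'' to w.h.p. Constants may depend on $K$, $\alpha$ and a fixed accuracy $\epsilon\in(0,1)$.

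We use three standard facts in separable Hilbert spaces. Let $G\sim N(0,\Gamma)$.

\emph{Gaussian concentration.} If $f$ is $L$-Lipschitz, then $\E e^{\theta\{f(G)-\E f(G)\}}\le e^{\theta^2L^2\|\Gamma\|_\op/2}$ for all real $\theta$. Hence $\operatorname{Var}f(G)\le L^2\|\Gamma\|_\op$ and
\begin{equation}\label{conc}
H_\Gamma(x)\le\exp\{-(x-\sqrt{\tr\Gamma})_+^2/(2\|\Gamma\|_\op)\}.
\end{equation}

\emph{Anderson's (1955) inequality.} For every $a$, $\PP(\|G+a\|\ge x)\ge H_\Gamma(x)$. Hence $\Gamma\succeq\Gamma'$ implies $H_\Gamma\ge H_{\Gamma'}$.

\emph{Bernstein's inequality} (Pinelis and Sakhanenko, 1986). If the $\xi_i$ are i.i.d. and centred, with $\E\|\xi_i\|^m\le m!\,vb^{m-2}/2$ for all $m\ge2$, then $\PP(\|\sum_{i\le n}\xi_i\|\ge r)\le2\exp\{-r^2/(2nv+2br)\}$.

The following lemmas are proved in Appendix \ref{B}. Lemmas \ref{L2}--\ref{L4} assume Conditions \ref{C1} and \ref{C2}. Lemmas \ref{L5} and \ref{L6} assume Condition \ref{C3}. None of them restricts $p$.

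\begin{lemma}\label{L1}
For real $t$ and $v\ge0$, $\bar\chi(t-v)\le e^{v/2+\sqrt v}\bar\chi(t)$. If $\|\Gamma'\|_\op\ge1/(2K)$, then
\begin{equation}\label{shift}
H_{\Gamma'}(x-h)\le\exp(2Kxh+2\sqrt{Kxh})\,H_{\Gamma'}(x),\qquad x,h\ge0,
\end{equation}
and, for any covariance operator $\Gamma$, any $y\ge1$ and $x,x'\in[0,\sqrt y]$,
\begin{equation}\label{pert}
H_\Gamma(x)\le(1+\epsilon)\exp\{C(y|\Gamma-\Gamma'|_*+\sqrt y\,|x-x'|)\}\,H_{\Gamma'}(x').
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
Let $q\in\cH_0$ and $1\le y\le n$. Outside an event of probability at most $12e^{-y}$, we have $\|S_q\|\le C\sqrt y$, $|T_q^{1/2}-\|S_q\||\le Cy/\sqrt n$, and $\widehat\Gamma_q\succeq\Gamma'$ for a covariance operator $\Gamma'$ with $|\Gamma'-\Gamma_q|_*\le C\sqrt{y/n}$.
\end{lemma}

\begin{lemma}\label{L3}
Let $n$ be large, $u\in(0,1]$ and $\ell=\log(e/u)\le cn$. For $q\in\cH_0$ there are random variables $J_{q,u}\in[0,2]$ and events $B_{q,u}$ with $\PP(B_{q,u})\le12un^{-2}$ such that
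\begin{equation}\label{major}
I(\pv_q\le u)\le J_{q,u}+I(B_{q,u}),\qquad\E J_{q,u}\le(1+\epsilon)u\exp(C\ell^{3/2}n^{-1/2}).
\end{equation}
If $\ell\le n^{1/3}$, then
\begin{equation}\label{cov}
u^{-2}\Cov(J_{q,u},J_{q',u})\le C\min\{u^{-1},\ e^{C_1\ell\rho_{qq'}}-1+\ell\tau_{qq'}^2+\ell^2/n\},
\end{equation}
where $C_1$ is a constant and $Q^{-2}\sum_{q,q'\in\cH_0}\tau_{qq'}^2\le C\bar\rho$. If in addition $\|\Gamma_{qq'}\|_\op\le c_0(\lambda_q\lambda_{q'})^{1/2}$, then
\begin{equation}\label{pair}
\E(J_{q,u}J_{q',u})\le u^{2/(1+c_0)}e^{C\sqrt\ell}.
\end{equation}
\end{lemma}

Put $\delta=n^{-1/3}$. Call the pair $q$ \emph{strong} if $\|\Sigma_q\|>\delta$, and let $\pi Q$ be the number of strong pairs.

\begin{lemma}\label{L4}
{\rm(i)} Uniformly in $q$, $T_q^{1/2}=\sqrt n\|\Sigma_q\|+O_{\rm p}(1)$ and $|\widehat\Gamma_q-\Gamma_q|_*=o_{\rm p}(1)$. Uniformly over strong $q$, $\PP\{\pv_q\le\exp(-cn^{1/3})\}\to1$.\\
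{\rm(ii)} For fixed $m$ and bounded continuous $h$, uniformly over $q_1,\dots,q_m\in\cH_0$,
\[
\E h\{(T_{q_i},\pv_{q_i})_{i\le m}\}-\E h\{(\|G_{q_i}\|^2,P_{q_i})_{i\le m}\}\to0 .
\]
\end{lemma}

\begin{lemma}\label{L5}
For every integer $m\ge1$, $\ \sum_{q,q'\in\cH_0}\rho_{qq'}^{2m}\le K^{2m}\big(\sum_{j,k=1}^p\|\Sigma_{jk}\|^{2m}\big)^2$.
\end{lemma}

\begin{lemma}\label{L6}
There are Hilbert--Schmidt operators $\Theta_q,\Psi_q$ from a common Hilbert space to $L_2(\mathcal U^2)$ such that, for nulls $q=(j,k)$ and $q'=(j',k')$,
\[
\Gamma_{qq'}=\Psi_q\Theta_{q'}^*+\Theta_q\Psi_{q'}^*,\qquad\|\Theta_q\Theta_{q'}^*\|=\|\Sigma_{jj'}\|\,\|\Sigma_{kk'}\|,\qquad\sum_q\|\Psi_q\|^2\le K^2p^2 .
\]
\end{lemma}

Theorem \ref{T1} follows by taking expectations in \eqref{major}, applied with a smaller $\epsilon$.

\subsection{Proof of Theorem \ref{T2}(i)}

Let $u_0\in(0,1/2]$ be a deterministic sequence, put $\ell_0=\log(e/u_0)$, and suppose that
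\begin{equation}\label{u0}
Qu_0\to\infty,\qquad\ell_0\delta\to0,\qquad\pi=O(u_0).
\end{equation}
In Steps 1--3 we show, with no other restriction on $p$, that $\bar\rho\to0$ implies
\begin{equation}\label{lln}
\PP\{R_0(u)\le(Q_0+\varkappa Q)u\text{ for all }u\in[u_0,1]\}\to1\quad\text{for every }\varkappa>0 .
\end{equation}

\emph{Step 1: reduction to a variance bound.} Let $\cT$ consist of the $O(\ell_0)$ points $(1+\epsilon)^{-i}\ge u_0$, $i=0,1,\dots$. It suffices to find a deterministic set $\cG\subset\cH_0$ with
\begin{equation}\label{goal}
\frac{\ell_0|\cH_0\setminus\cG|}{Q}\to0,\qquad\mathcal V:=\sum_{u\in\cT}(Qu)^{-2}\operatorname{Var}\Big(\sum_{q\in\cG}J_{q,u}\Big)\to0 .
\end{equation}
Indeed, sum \eqref{major} over $q$. Apply Chebyshev's inequality to $\sum_{\cG}J_{q,u}$, and Markov's inequality to $\sum_{\cH_0\setminus\cG}J_{q,u}$ and $\sum_{\cH_0}I(B_{q,u})$. This gives $R_0(u)\le\{(1+2\epsilon)Q_0+\epsilon Q\}u$ on all of $\cT$ w.h.p. Monotonicity extends the bound to $[u_0,1]$ at the cost of a factor $1+\epsilon$, and $\epsilon$ is arbitrary.

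By passing to subsequences, we may assume that $u_0$ is bounded below or tends to zero. In the first case take $\cG=\cH_0$. Then \eqref{cov} gives $\mathcal V\le C(\bar\rho+1/n)\to0$.

Suppose from now on that $u_0\to0$, and put $\eta=1/(4C_1)$. Let $N(r)$ be $Q^{-2}$ times the number of $(q,q')\in\cG^2$ with $\rho_{qq'}>r$. Split the pairs according to whether $\rho_{qq'}$ lies in $[0,1/\ell_0]$, $(1/\ell_0,\eta]$ or $(\eta,\infty)$. Since $\sum_{u\in\cT}u^{-1}\le C/u_0$, \eqref{cov} yields
\begin{equation}\label{V}
\mathcal V\le C\{\ell_0^2\bar\rho+\ell_0^3/n+\ell_0u_0^{-1/4}N(1/\ell_0)+u_0^{-1}N(\eta)\}.
\end{equation}
The second term tends to zero by \eqref{u0}.

\emph{Step 2: weakly and moderately dependent pairs.} By \eqref{u0}, $1/p+\pi\le C\sqrt{u_0}$. Lemma \ref{L5} therefore gives, with $C$ independent of $m$,
\[
Q^{-2}\sum_{q,q'\in\cH_0}\rho_{qq'}^{2m}\le CK^{2m}(\sqrt{u_0}+\delta^{2m})^2 .
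\]
Taking $m=1$ shows that $\ell_0^2\bar\rho\to0$. Now take the least $m\ge1$ with $\delta^{2m}\le\sqrt{u_0}$. For large $n$ we have $K\ell_0\le1/\delta$, so $(K\ell_0)^{2(m-1)}\le u_0^{-1/2}$. Hence
\[
N(1/\ell_0)\le C(K\ell_0)^{2m}u_0\le C\ell_0^2\sqrt{u_0},
\]
and the third term of \eqref{V} tends to zero for any choice of $\cG$.

\emph{Step 3: strongly dependent pairs.} Let $\cG$ consist of the nulls $q=(j,k)$ such that $\|\Psi_q\|^2\le\eta^2/(8\delta)$ and each of $j,k$ belongs to at most $pu_0^{3/4}$ strong pairs. At most $2\pi Q/(pu_0^{3/4})\le Cpu_0^{1/4}$ nodes violate the latter requirement. With Lemma \ref{L6}, this gives $|\cH_0\setminus\cG|/Q\le C(\delta+u_0^{1/4})$, which proves the first part of \eqref{goal}.

Call two nodes close if they are equal or form a strong pair. Call $(j,k)$ and $(j',k')$ related if $j$ is close to $j'$ and $k$ is close to $k'$. Each element of $\cG$ is related to at most $D^2$ pairs, including itself, where $D=1+pu_0^{3/4}$.

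Fix $q\in\cG$ and let $\mathcal A_q=\{q'\in\cG:\|\Psi_q\Theta_{q'}^*\|>\eta/2\}$. A greedy choice gives $m\ge|\mathcal A_q|/D^2$ pairwise unrelated elements $q_1,\dots,q_m$ of $\mathcal A_q$. The block matrix $(\Theta_{q_i}\Theta_{q_{i'}}^*)$ has diagonal blocks of norm at most $1$ and other blocks of norm at most $\delta$. Its operator norm, which equals that of $\sum_i\Theta_{q_i}^*\Theta_{q_i}$, is thus at most $1+m\delta$. Therefore
\[
m\eta^2/4\le\sum_{i=1}^m\|\Psi_q\Theta_{q_i}^*\|^2\le(1+m\delta)\|\Psi_q\|^2\le\|\Psi_q\|^2+m\eta^2/8 ,
\]
and so $|\mathcal A_q|\le8D^2\|\Psi_q\|^2/\eta^2$. If $q,q'\in\cG$ and $\rho_{qq'}>\eta$, then $q'\in\mathcal A_q$ or $q\in\mathcal A_{q'}$. Summing over $q$,
\[
u_0^{-1}N(\eta)\le\frac{CD^2}{p^2u_0}\le C\{(Qu_0)^{-1}+u_0^{1/2}\}\to0 .
\]
This proves \eqref{goal}, and hence \eqref{lln}.

\emph{Step 4: the random threshold.} Take $u_0=\max(\alpha\pi/2,u_-)$. It satisfies \eqref{u0} because $\log p=o(n^{1/3})$. By Lemma \ref{L4}(i) and Markov's inequality, w.h.p. at least half of the strong pairs have $\pv_q\le u_0$. If $u_0=\alpha\pi/2$, this makes $u_0$ admissible. So w.h.p. either $\hat u$ is admissible and $\hat u\ge u_0$, or $\hat u=u_{\rm f}$. In the first case $\FDP\le\alpha R_0(\hat u)/(Q\hat u)$, and \eqref{lln} applies. For the second case, Theorem \ref{T1} gives $\PP\{R_0(u_{\rm f})>0\}\le CQu_{\rm f}\to0$. \hfill$\Box$

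\subsection{Proof of Theorem \ref{T2}(ii)}

Suppose that $\bar\rho\ge c$ along a subsequence, and work along it. Lemma \ref{L5} gives $\bar\rho\le C(1/p+\pi+\delta^2)$, so $\pi$ is bounded below. As in Step 4, $\hat u\ge u_1$ w.h.p. for a constant $u_1\in(0,1/2)$. On this event $Q\hat u\ge\alpha R(\hat u)$, since otherwise $\alpha R(\hat u)/Q\le1/2$ would be a larger admissible value. Thus $\FDP\ge\alpha R_0(\hat u)/(Q\hat u)$.

We claim that there is $c_1>0$ such that, for every finite $\cT\subset[u_1,1/2]$,
\begin{equation}\label{claim}
\liminf\PP\Big\{Q^{-1}\sum_{q\in\cH_0}I(P_q\le u)\ge uQ_0/Q+3c_1\text{ for all }u\in\cT\Big\}>0 .
\end{equation}
Grant this. By Lemma \ref{L4}(ii) and the uniform distribution of each $P_q$, every mixed moment of $\{R_0(u)/Q\}_{u\in\cT}$ differs by $o(1)$ from its Gaussian counterpart. Polynomial approximation on the unit cube then gives \eqref{claim} for $R_0(u)/Q$, with $2c_1$ in place of $3c_1$. Take $\cT$ to be a grid of mesh $c_1$ starting at $u_1$. With probability bounded below, $R_0(u)/Q\ge uQ_0/Q+c_1$ on all of $[u_1,1/2]$, and so $\FDP\ge\alpha Q_0/Q+2\alpha c_1$. Hence the FDP is not controlled.

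We now prove \eqref{claim}. Since $\tr\bG\le CQ$, we have $\|\bG\|_\op\ge\|\bG\|^2/\tr\bG\ge cQ$. Separate the first $d$ principal components of $(G_q)$:
\[
G_q=\sum_{r\le d}g_rb_{qr}+G_q',\qquad g\sim N(0,I_d).
\]
The vector $(G_q')$ is independent of $g$, and its covariance has operator norm at most $CQ/d$. Moreover, $\sum_q\|b_{q1}\|^2=\|\bG\|_\op$ and $\|b_{q1}\|\le C$. So there is $c_1>0$, independent of $d$ and $\cT$, such that at least $8c_1Q$ nulls have $\|b_{q1}\|\ge c_1$. Put $\epsilon=c_1/4$.

Let $H_{\Gamma_q}(x_{q,u})=u$. These points are bounded by \eqref{conc}. By \eqref{shift}, there is $a\in(0,1)$ for which $h_{q,u}(s)=\min\{1,(\|s\|-x_{q,u})_+/a\}$ satisfies $\E h_{q,u}(G_q)\ge u-\epsilon$. Also $h_{q,u}(G_q)\le I(P_q\le u)$. Let $M_u=Q^{-1}\sum_{\cH_0}h_{q,u}(G_q)$. Gaussian concentration gives $\operatorname{Var}(M_u\mid g)\le C/(da^2)$. Fix $d$ so large that, with conditional probability at least $1/2$, $M_u\ge\E(M_u\mid g)-\epsilon$ for all $u\in\cT$.

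Call $q$ loaded if $\sum_{r\le d}\|b_{qr}\|^2\ge(a\epsilon)^2$. At least $8c_1Q$ nulls are loaded. If $q$ is not loaded, Anderson's inequality and the Lipschitz property give
\[
\E\{h_{q,u}(G_q)\mid g\}\ge\E h_{q,u}(G_q')\ge u-2\epsilon .
\]
Next, there is a constant $A$ such that $\|\sum_rg_rb_{qr}\|\ge A$ implies $\E\{h_{q,u}(G_q)\mid g\}\ge1-\epsilon$. Let $\mathcal E$ be the set of $g$ for which $\|\sum_rg_rb_{qr}\|<A$ for at most $\epsilon Q$ loaded $q$. For $g\in\mathcal E$ and $u\le1/2$,
\[
\E(M_u\mid g)\ge uQ_0/Q+8c_1(1-u)-3\epsilon\ge uQ_0/Q+3c_1+\epsilon .
\]

It remains to bound $\PP(g\in\mathcal E)$ from below. A loaded $q$ has some $\|b_{qr}\|\ge a\epsilon/\sqrt d$. Project on this vector. Under the law $N(0,B^2I_d)$, the event $\|\sum_rg_rb_{qr}\|<A$ then has probability at most $A\sqrt d/(Ba\epsilon)$, which is at most $\epsilon/2$ for a large constant $B$. By Markov's inequality, $\mathcal E$ has measure at least $1/2$ under that law. The law is fixed and equivalent to $N(0,I_d)$, so $\PP(g\in\mathcal E)$ is bounded below. \hfill$\Box$

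\subsection{Proof of Proposition \ref{P1}}

Part (i) is Lemma \ref{L5} with $m=1$, together with
\[
\sum_{j,k}\|\Sigma_{jk}\|^2\le\min\{p+2(Q-Q_0),\ p\|\Cov(\mathbf X)\|_\op\}.
\]

For (ii), both $\rho_{qq'}$ and the correlations are bounded. It therefore suffices to show that, along any subsequence of $n$ and any choice of null pairs, one tends to zero if and only if the other does. We may assume that $(\|G_q\|^2,\|G_{q'}\|^2)$ converges in law to some $(A,A')$. By \eqref{shift}, its margins $F,F'$ are continuous. By Lemma \ref{L4}(ii), $(T_q,T_{q'})$ has the same limit, so $F_q\to F$ and $F_{q'}\to F'$ uniformly. Uniform integrability gives
\[
\Corr(\zeta_q,\zeta_{q'})\to\Cov\{\Phi^{-1}F(A),\Phi^{-1}F'(A')\},\qquad2\rho_{qq'}^2=\Cov(\|G_q\|^2,\|G_{q'}\|^2)\to\Cov(A,A').
\]
Symmetric convex sets are positively correlated under a centred Gaussian law (Royen, 2014). Hence $\PP(A\le x,A'\le y)\ge F(x)F'(y)$ for all $x,y$. By Hoeffding's covariance formula, each of the two limits vanishes exactly when $A$ and $A'$ are independent. \hfill$\Box$

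\subsection{Proof of Theorem \ref{T3}}

(i) Work along a subsequence with $\log p\ge\kappa^2n^{1/3}$ for some $\kappa>0$. Let $X_j=\xi_j\phi$, where $\|\phi\|=1$ and the $\xi_j$ are i.i.d., bounded and standardized, with third moment $\mu_3$ to be chosen. All hypotheses are true, Conditions \ref{C1}--\ref{C3} hold, and $\bar\rho=Q^{-1/2}$. Identify $W_q$ with $\xi_j\xi_k$. Put $x=\kappa n^{1/6}$ and $u=\bar\chi(x^2)$, so that $pu\to\infty$.

By Bernstein's inequality, the following hold outside an event of probability $o(u)$. We have $|\bar\xi_j|,|\bar\xi_k|\le2x/\sqrt n$, and the sample means of $W_q$, $\xi_jW_q$, $\xi_kW_q$ and $W_q^2-1$ are $O(x/\sqrt n)$. With $V^2=n^{-1}\sum_iW_{iq}^2$, it follows that $\widehat\Gamma_q=V^2+O(x^2/n)$ and $T_q^{1/2}\ge|S_q|-4x^2/\sqrt n$. Hence $-S_q/V\ge x+5x^2/\sqrt n$ implies $\pv_q\le u$.

Wang (2005) shows that, for i.i.d. standardized $Y_i$ with finite fourth moment and $0\le t=O(n^{1/6})$,
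\[
\PP\Big\{\sum_iY_i\ge t\Big(\sum_iY_i^2\Big)^{1/2}\Big\}\sim\{1-\Phi(t)\}\exp\{-t^3\E Y_1^3/(3\sqrt n)\}.
\]
Taking $Y_i=-W_{iq}$ gives
\[
\theta:=\PP(\pv_q\le u)\ge u\big[\tfrac12\exp\{\kappa^3(\mu_3^2/3-5)\}-o(1)\big].
\]
Choose $\mu_3$ so that $\theta\ge2u/\alpha$ for large $n$. Disjoint pairs have independent p-values, so $\operatorname{Var}R(u)\le2pQ\theta=o\{(Q\theta)^2\}$. Thus $R(u)\ge Qu/\alpha$ w.h.p. Then $u$ is admissible and $\FDP=1$.

(ii) The growth condition on $\omega$ provides integers $\ell_*=o(n^{1/3})$ with $\ell_*\omega(\ell_*/n)\ge4\log n$. Since $\omega$ is nondecreasing, $\pv_q^\circ\le e^{-\ell}$ implies $\ell_q\ge\ell\{1+\omega(\ell/n)\}$. For $\ell_*\le\ell\le2\log Q$ we have $\ell/n\to0$ uniformly. Theorem \ref{T1} then gives, for null $q$,
\[
e^\ell\,\PP(\pv_q^\circ\le e^{-\ell})\le C\exp\{-\ell\omega(\ell/n)+C\ell\sqrt{\ell/n}\}\le C\exp\{-\ell\omega(\ell/n)/2\}\le Cn^{-2}.
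\]
Let $R_0^\circ$ be the null count for the adjusted p-values. Summing over integers $\ell$ shows that the supremum of $R_0^\circ(u)/(Qu)$ over $u_-\le u\le e^{-\ell_*}$ has mean $O(n^{-2}\log Q)\to0$. The same display, or Theorem \ref{T1} if $u_{\rm f}>e^{-\ell_*}$, gives $\E R_0^\circ(u_{\rm f})\le CQu_{\rm f}\to0$.

Now let $u_0=\max(\alpha\pi/2,u_-,e^{-\ell_*})$, which satisfies \eqref{u0}. We have $\pv_q\le\pv_q^\circ\le\pv_q^{1/2}$. So, if $\bar\rho\to0$, \eqref{lln} holds for $R_0^\circ$. As in Step 4, w.h.p. an admissible $\hat u$ satisfies $\hat u\ge u_0$ or $\hat u\le e^{-\ell_*}$. Both ranges and the value $u_{\rm f}$ are covered, so the FDP is controlled.

For the converse, $\max_q|\pv_q^\circ-\pv_q|\to0$ surely. Thus the assertions of Lemma \ref{L4} about p-values hold for $\pv_q^\circ$, and the proof of Theorem \ref{T2}(ii), which did not restrict $p$, applies.

Finally, for $q$ as in the last assertion, \eqref{conc} and Lemma \ref{L4}(i) give $\ell_q\ge(1+\epsilon)\log Q$ w.h.p. If $\ell_q\ge4\log Q$, then $\pv_q^\circ\le Q^{-2}$. Otherwise $\omega(\ell_q/n)\le\omega(4n^{-1}\log Q)\to0$, and $\pv_q^\circ\le Q^{-1-\epsilon/2}$. In both cases $\pv_q^\circ\le u_{\rm f}\le\hat u$. \hfill$\Box$

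\subsection{Proof of Proposition \ref{P2}}

In each example we fix a large $p$ and let $n\to\infty$. Letting $p_n\to\infty$ slowly enough then gives the statement. The curves have total variance of order one, so we omit their normalization. Let $\phi_0,\phi_1,\dots$ be the trigonometric basis.

For (i) and (ii), take $p=2^m$ and index the nodes by $j\in\{0,1\}^m$. Use the Walsh functions $w_j=\varepsilon_0\prod_{i=1}^m\varepsilon_i^{j_i}$, where the $\varepsilon_i$ are independent random signs. The $w_j$ are centred and orthonormal, and $w_jw_k$ depends only on the \emph{class} $z=j+k\pmod2$. There are $p-1$ classes of $p/2$ pairs each, and their products are centred and orthonormal. Let the $g_z$ be independent standard normal variables and put $U_z=\bar\chi(g_z^2)$.

(i) Let $X_j=w_j\phi_0+\sum_{r\ge1}a_{jr}^{1/2}\xi_{jr}\phi_r$, with independent standard normal $\xi_{jr}$. Here $a_{jr}\in[a_r/2,a_r]$, where $a_r=1/2$ for $r\le d$ and $a_r=2^{-r}$ for $r>d$. All hypotheses are true. With $a_{j0}=1$, the eigenvalues of $\Gamma_q$ are $a_{jr}a_{ks}$, $r,s\ge0$. They are distinct for a generic choice of the $a_{jr}$. Their square roots have a bounded sum, so the $r$th largest is $O(r^{-2})$. The curves are sub-Gaussian with constant one and have bounded variance functions. For fixed $d$, Conditions 1--4 of FJQ and our Conditions \ref{C1} and \ref{C2} therefore hold. The Gaussian components make the law of $T_q$ continuous.

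Apart from $w_jw_k$, the coordinates of all the $W_q$ are mutually orthogonal, and they are orthogonal to the class products. By Lemma \ref{L4}(ii), $(T_q)$ converges in law to $(g_z^2+N_q)$, where $z$ is the class of $q$ and all $g_z,N_q$ are independent. Each $N_q$ is a chi-squared mixture with weights at most $1/2$ and variance at least $d^2/8$.

The limiting correlation of normal scores is zero across classes. Within a class it is at most $1/5$ for a large fixed $d$, uniformly in $p$. This is because the standardized pair tends to two independent normal variables as $d\to\infty$. Hence \eqref{old} holds with $c_\zeta=1/4$, $\gamma=1$ and $\nu=0.55<3/5$.

By Lemma \ref{L1}, the limiting p-values satisfy $P_q\le U_z\E\exp(N_q/2+\sqrt{N_q})\le C_2U_z$, with $C_2$ depending only on $d$. If $C_2U_z<\alpha/p$ for some $z$, then $R(\alpha/p)\ge p/2$. So $\alpha/p$ is admissible and $\FDP=1$. As $p\to\infty$, the probability of this event tends to $1-e^{-\alpha/C_2}>0$.

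(ii) Let $X_j=w_j\phi_0+n^{-1/4}\xi_j$, where $(\xi_j)$ is an independent centred Gaussian vector with $\xi_j\in\operatorname{span}(\phi_0,\phi_1)$. Its off-diagonal covariance blocks $M_q$ can be prescribed freely if the diagonal blocks are large. Conditions \ref{C1} and \ref{C2} hold, and $\bar\rho=O(p^{-1/2})$. The p-values converge jointly to $\bar\chi(\|g_z\phi_0^{\otimes2}+M_q\|^2)$. These limits have continuous laws, and the FDP depends only on comparisons of the p-values with finitely many constants. So we may work in the limit and let $p\to\infty$.

Put $b=p/2-2$, $s=2(p-1)$ and $v_k=\alpha(s+kb)/Q$. Define $y_1,y_2>0$ by $\bar\chi(y_1^2)=v_1$ and $\bar\chi(y_2^2)=\alpha b/Q$. Each class contains $b$ nulls, which have p-value $U_z$, and two alternatives. The first alternative has $M_q=y_1\phi_1^{\otimes2}$. Its p-value lies in $[v_1e^{-g_z^2},v_1]$, since the hazard rate of $\chi_1^2$ is at most one on $[1,\infty)$. The second has $M_q=-(y_1+y_2)\phi_0^{\otimes2}$. Its p-value exceeds $v_1$ exactly when $y_2<g_z<y_2+2y_1$. We then call the class \emph{marked}. A marked class has $U_z<\alpha b/Q$.

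Let $k^*$ be the largest $k\ge0$ with $U_{(k)}\le v_k$, where $U_{(0)}=0$, and put $F^*=k^*b/(s+k^*b)$. Let $k_z$ be the value of $k^*$ when $U_z$ is replaced by zero. The usual leave-one-out identity gives
\[
\E F^*=\sum_z\E\frac{b\,I(U_z\le v_{k_z})}{s+k_zb}=\frac{\alpha Q_0}{Q}\to\alpha .
\]
Since $(p-1)v_k\le\alpha(k+4)$, Chernoff's bound gives $\PP(U_{(k)}\le v_{k+1})\le Ce^{-ck}$. In particular, $k^*=O_{\rm p}(1)$. If $u$ is admissible and exactly $k$ classes have $U_z\le u$, then $u\le v_k$. Thus $k\le k^*$, and $\hat u\le v_{k^*}$.

We show that w.h.p. the nulls of $k^*$ classes are rejected, so that $\FDP\ge F^*$. There is nothing to prove if $k^*=0$. If $k^*\ge2$, at most $k^*$ classes are marked, and w.h.p. $u=v_{k^*}-\alpha k^*/Q$ exceeds both $v_1$ and $U_{(k^*)}$. This $u$ is admissible. If $k^*=1$, then $v_1$ is admissible when no class is marked, and $\alpha b/Q$ is admissible otherwise.

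Consider the event that $k^*=1$ and a class is marked. A given class is marked with probability of order $1/p$. The order statistics of the other classes satisfy $U_{(k)}>v_{k+1}$ for all $k\ge1$ with probability bounded below. This follows from the Chernoff bound above and Harris's inequality, since these events are increasing in the independent $U_z$. Hence the event has probability bounded below.

On this event one class of nulls is rejected, and some number $t\ge1$ of alternatives is missed. So
\[
\hat u\le\alpha(s+b-t)/Q\le v_1\{1-t/(3p)\}.
\]
The first alternative of every class with $g_z^2<t/(3p)$ is therefore missed. By Chernoff's bound, w.h.p. there are at least $c\sqrt{tp}$ such classes, simultaneously for all $1\le t\le2p$. Hence $t\ge c^2p$, and $\FDP=b/(s+b-t)$ exceeds $F^*$ by a positive constant. It follows that $\liminf\FDR>\alpha$.

(iii) Take $p$ even, $X_j=Z_j\phi_0$ with scalar $Z_j$, and i.i.d. blocks $(Z_{2l-1},Z_{2l})$. Let $a=1/n$. A block is an independent random sign times $(1,a)$, $(a,1)$ or $(1,-1)$, with probabilities proportional to $1/2$, $1/2$ and $a$. It is bounded and has covariance $(1+a)I_2/2$. So all hypotheses are true, Conditions \ref{C1} and \ref{C3} hold, and $\bar\rho\to0$.

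Put $\eta=(360\log p)^{-1/2}$. With limiting probability at least $c\eta^2$, a given block never takes the third value, and both its sample means are at most $\eta/\sqrt n$ in absolute value. For the pair $q$ in that block, $W_{iq}=1/n$ for all $i$. Hence $\widehat\Sigma_q\ge1/(2n)$ and $\widehat\Gamma_q\le9\eta^2/n$ for large $n$. This gives $\pv_q\le\bar\chi(10\log p)\le u_{\rm f}$. The blocks are independent and $p\eta^2\to\infty$, so $\FDR\to1$. \hfill$\Box$

\subsection{Proof of Proposition \ref{P3}}

Take $u_0=u_-$ and $\cG=\cH_0$ in \eqref{goal}. The hypothesis gives $\bar\rho=O\{(\log Q)^{-2-\gamma}\}$. By \eqref{cov}, the terms with $q=q'$ contribute $O\{1/(Qu_-)\}$ to $\mathcal V$. The pairs with $\rho_{qq'}<(\log Q)^{-2-\gamma}$ contribute $O\{(\log Q)^{-\gamma}+(\log Q)^3/n\}$. By \eqref{pair}, the other pairs contribute at most $Q^{\nu-1+2c_0/(1+c_0)+o(1)}\to0$. Hence \eqref{lln} holds, and we conclude as in Step 4. \hfill$\Box$

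\subsection{Proof of Theorem \ref{T4}}

Apply Lemma \ref{L2} with $y=3\log p$ and a union bound. W.h.p., all nulls satisfy $T_q\le C\log p$ and $\|\widehat\Gamma_q\|_\op\ge3/(4K)$. By Condition \ref{C4} and \eqref{pert}, used in both directions,
\[
\max_{q\in\cH_0}|\widetilde\pv_q/\pv_q-1|=o_{\rm p}(1).
\]
Hence \eqref{lln}, the bound at $u_{\rm f}$ and Lemma \ref{L4}(ii) carry over to $\widetilde\pv_q$. Lemma \ref{L4}(i) carries over by Condition \ref{C4} and \eqref{conc}. These are the only properties of the p-values used in Step 4 and in the proof of Theorem \ref{T2}(ii). \hfill$\Box$

\section{Proofs of the technical lemmas}\label{B}

\subsection{Proof of Lemma \ref{L1}}

The normal hazard rate at $x\ge0$ is at most $x+1$. Integrating it between $\sqrt{(t-v)_+}$ and $\sqrt{t_+}$ gives the bound on $\bar\chi$. For \eqref{shift}, note that $\|G\|\ge x-h$ implies $\|G\|^2\ge x^2-2xh$. Condition on all principal components but the first, and use the bound on $\bar\chi$ with $v\le4Kxh$.

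We next construct a smooth majorant. Let $\psi(t)=1/(1+e^{-t})$ and $b=\log(2/\epsilon)$. For $x\ge0$ and $\beta\ge M(1+x)$, put
\begin{equation}\label{f}
f(s)=(1+\epsilon/2)\,\psi\big(\sqrt{1+\beta^2\|s\|^2}-\beta x+b\big).
\end{equation}
Then $I(\|s\|\ge x)\le f(s)\le2$. We have $|\psi^{(k)}|\le\psi$ for $k\le3$, and $D^2f$ is a multiple of the identity plus an operator of rank at most one. Hence
\begin{equation}\label{der}
\|Df\|\le\beta f,\qquad\|D^kf\|_\op\le C\beta^kf\ \ (k=2,3),\qquad|\tr(\Delta D^2f)|\le C\beta^2|\Delta|_*f .
\end{equation}
Let $\Lambda$ have distribution function $\psi$, and let $G'\sim N(0,\Gamma')$. By \eqref{shift} and dominated convergence, we can fix $M=M(\epsilon,K)$ so large that
\begin{equation}\label{smooth}
\E f(G')\le(1+\epsilon/2)\,\E H_{\Gamma'}\{x-(1+b+|\Lambda|)/\beta\}\le(1+\epsilon)H_{\Gamma'}(x).
\end{equation}

Let $G\sim N(0,\Gamma)$ be independent of $G'$, and put $m(t)=\E f(\sqrt t\,G+\sqrt{1-t}\,G')$. Gaussian integration by parts and \eqref{der} give $|m'(t)|\le C\beta^2|\Gamma-\Gamma'|_*m(t)$. With $\beta=2M\sqrt y$, we obtain
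\[
H_\Gamma(x)\le m(1)\le(1+\epsilon)\exp(Cy|\Gamma-\Gamma'|_*)H_{\Gamma'}(x).
\]
Now move from $x$ to $x'$ by \eqref{shift} and the inequality $2\sqrt v\le\epsilon+v/\epsilon$. Renaming $\epsilon$ gives \eqref{pert}. \hfill$\Box$

\subsection{Proof of Lemma \ref{L2}}

For every $q=(j,k)$ we have $\widehat\Sigma_q=\frac n{n-1}(\bar W_q-\bar Z_j\otimes\bar Z_k)$ and $\widehat W_{iq}-\widehat\Sigma_q=W_{iq}-\Sigma_q+E_i$, where
\begin{equation}\label{Ei}
E_i=-\bar Z_j\otimes Z_{ik}-Z_{ij}\otimes\bar Z_k+\bar Z_j\otimes\bar Z_k-(\widehat\Sigma_q-\Sigma_q).
\end{equation}
We also use
\begin{equation}\label{trn}
\|(a+e)^{\otimes2}-a^{\otimes2}\|_1\le2\|a\|\|e\|+\|e\|^2 .
\end{equation}

Let $q\in\cH_0$, $Y_{iq}=(W_{iq}^{\otimes2},\|W_{iq}\|^2)$ and $I_i=I(\|W_{iq}\|^2\le\sqrt{n/y})$. Apply Bernstein's inequality to $Z_{ij}$, $Z_{ik}$, $\|Z_{ij}\|^2$, $\|Z_{ik}\|^2$, $W_{iq}$ and $I_iY_{iq}$, each centred, with $v\le C$ and $b\le C\sqrt{n/y}$. Outside an event of probability at most $12e^{-y}$, all six sample means are within $C\sqrt{y/n}$ of their expectations. This gives the first two assertions, and also $n^{-1}\sum_i\|E_i\|^2\le Cy/n$.

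Put $\Gamma'=n^{-1}\sum_iI_i(W_{iq}+E_i)^{\otimes2}\preceq\widehat\Gamma_q$. The truncation bias satisfies $\E\|(1-I_i)Y_{iq}\|\le C\sqrt{y/n}\,\E\|W_q\|^4$. So $|n^{-1}\sum_iI_iW_{iq}^{\otimes2}-\Gamma_q|_*\le C\sqrt{y/n}$. The bound for $\Gamma'$ follows from \eqref{trn} and the Cauchy--Schwarz inequality. \hfill$\Box$

\subsection{Proof of Lemma \ref{L3}}

\emph{Construction.} Let $B_{q,u}$ be the exceptional event of Lemma \ref{L2} with $y=\ell+2\log n$. Off this event, $\|\Gamma'\|_\op\ge1/(2K)$ if $c$ is small, and $\pv_q\ge H_{\Gamma'}(T_q^{1/2})$. By \eqref{pert}, $\pv_q\le u$ then implies
\[
H_{\Gamma_q}(\|S_q\|)\le u':=(1+\epsilon)u\exp(Cy^{3/2}n^{-1/2}).
\]
Let $x_q$ be the least $x\ge0$ with $H_{\Gamma_q}(x)\le u'$. By \eqref{conc}, $x_q\le C\sqrt\ell$. Let $f_q$ be the function \eqref{f} with $x=x_q$ and a common $\beta=C\sqrt\ell$, chosen to exceed $\sqrt{2K\ell}$ and every $M(1+x_q)$. Put $J_{q,u}=f_q(S_q)$. The first inequality of \eqref{major} holds. By decreasing $c$, we make $\beta/\sqrt n$ smaller than any given constant.

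\emph{First moment.} By \eqref{der}, $\log f_q$ is $\beta$-Lipschitz. For any fixed $a$, Taylor's formula and Condition \ref{C1} give
\begin{equation}\label{tay}
A:=\frac{f_q(a+W_q/\sqrt n)}{f_q(a)}=1+A_1+A_2+A_3,\qquad(\E A_k^2)^{1/2}\le C(\beta/\sqrt n)^k,\qquad\E A\ge\frac12 .
\end{equation}
Here $A_1$ and $A_2$ are the linear and quadratic terms, and $|A_3|\le C(\beta\|W_q\|/\sqrt n)^3e^{\beta\|W_q\|/\sqrt n}$. The same expansion holds with $G_q$ in place of $W_q$, with the same values of $\E A_1$ and $\E A_2$. So the ratio of the two expectations is at most $1+C\beta^3n^{-3/2}$. Replacing the summands one at a time gives
\[
\E f_q(S_q)\le\exp(C\beta^3/\sqrt n)\,\E f_q(G_q).
\]
By \eqref{smooth}, $\E f_q(G_q)\le(1+\epsilon)u'$. Since $(\log n)^{3/2}/\sqrt n\to0$, renaming $\epsilon$ completes \eqref{major}.

\emph{Covariance.} Let $\ell\le n^{1/3}$, so that $\E J_{q,u}\le Cu$. The bound $u^{-1}$ in \eqref{cov} follows from $J_{q',u}\le2$. Define the bounded quantities
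\[
\tau_{qq'}=\|\E(W_q\otimes Y_{q'})\|+\|\E(W_{q'}\otimes Y_q)\|.
\]
For a scalar random variable $\xi$, duality gives $\sum_{q\in\cH_0}\|\E(W_q\xi)\|^2\le\|\bG\|_\op\E\xi^2$. Sum this over the coordinates of $Y_{q'}$ and over $q'$, and use $\|\bG\|_\op\le Q\bar\rho$. We get $\sum\tau_{qq'}^2\le CQ^2\bar\rho$.

Let $A'$ be the ratio \eqref{tay} for $q'$ at any point $a'$. By \eqref{der},
\[
|\Cov(A_1,A_1')|\le\beta^2\rho_{qq'}/n,\qquad|\Cov(A_1,A_2')|+|\Cov(A_2,A_1')|\le C\beta^3n^{-3/2}\tau_{qq'} .
\]
For the second bound, use the last inequality of \eqref{der} with $\Delta=\E(A_1W_{q'}^{\otimes2})$, and its symmetric version. All other covariances between the terms are $O(\beta^4/n^2)$. Hence
\[
\E(AA')\le\E A\,\E A'\,\{1+C(\ell\rho_{qq'}+r)/n\},\qquad r=\ell^{3/2}n^{-1/2}\tau_{qq'}+\ell^2/n\le C .
\]
Replace each pair $(W_{iq},W_{iq'})$ in turn by a pair with the same margins and independent components. This yields
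\[
\E(J_{q,u}J_{q',u})\le\exp\{C_1(\ell\rho_{qq'}+r)\}\,\E J_{q,u}\,\E J_{q',u}.
\]
Since $r$ is bounded and $r\le\ell\tau_{qq'}^2+2\ell^2/n$, \eqref{cov} follows.

\emph{Proof of \eqref{pair}.} The first-moment argument applies to the function $f_q(s)f_{q'}(s')$, and gives $\E(J_{q,u}J_{q',u})\le C\E\{f_q(G_q)f_{q'}(G_{q'})\}$. From $\bar\chi(x_q^2/\lambda_q)\le H_{\Gamma_q}(x_q)\le Cu$ we get $x_q/\sqrt{\lambda_q}\ge\sqrt{2\ell}-C$. Put $\theta=\sqrt{2\ell}/(1+c_0)\le\beta\sqrt{\lambda_q}$. Then
\[
f_q(s)\le C\min\{1,e^{\beta(\|s\|-x_q)}\}\le C\exp\{\theta(\|s\|-x_q)/\sqrt{\lambda_q}\}.
\]
The covariance of $(G_q/\sqrt{\lambda_q},G_{q'}/\sqrt{\lambda_{q'}})$ has bounded trace and operator norm at most $1+c_0$. The function $\|s\|+\|s'\|$ is $\sqrt2$-Lipschitz. Gaussian concentration therefore bounds the expectation by $C\exp\{C\theta+(1+c_0)\theta^2-2\theta\sqrt{2\ell}\}$, which gives \eqref{pair}. \hfill$\Box$

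\subsection{Proof of Lemma \ref{L4}}

(i) The moments of $\|Z_j\|$ of each order are uniformly bounded. By Chebyshev's inequality, $\bar Z_j$, $\bar Z_k$ and $\widehat\Sigma_q-\Sigma_q$ are $O_{\rm p}(n^{-1/2})$, and so is $|n^{-1}\sum_i(W_{iq}-\Sigma_q)^{\otimes2}-\Gamma_q|_*$. With \eqref{Ei} and \eqref{trn}, this proves the first two assertions. A strong pair has $\sqrt n\|\Sigma_q\|>n^{1/6}$, so \eqref{conc} gives the third.

(ii) For smooth $h$ with compact support, $h(\|s_1\|^2,\dots,\|s_m\|^2)$ has a bounded third derivative. By Lindeberg's replacement, its expectations at $(S_{q_i})$ and $(G_{q_i})$ differ by $O(n^{-1/2})$, uniformly in the indices. The squared norms are tight. So the difference tends to zero uniformly over any uniformly bounded, locally equicontinuous family of functions $h$. The functions $H_{\Gamma_q}$ form such a family by \eqref{shift}. Finally, $T_q-\|S_q\|^2=o_{\rm p}(1)$ by Lemma \ref{L2}. Part (i) and \eqref{pert}, used in both directions, give $\pv_q-H_{\Gamma_q}(\|S_q\|)=o_{\rm p}(1)$. \hfill$\Box$

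\subsection{Proof of Lemma \ref{L5}}

We use the classical tensorization of hypercontractive inequalities (Bonami, 1970). If $h$ is a bounded $d$-linear form evaluated at independent copies $\mathbf Z^{(1)},\dots,\mathbf Z^{(d)}$ of $\mathbf Z=(Z_1,\dots,Z_p)$, then
\begin{equation}\label{hyper}
\E h^4\le K^d(\E h^2)^2 .
\end{equation}
Indeed, let $\E_1$ integrate over the first copy and $\E_{-1}$ over the others. Condition \ref{C3}, Minkowski's inequality and induction give
\[
\E h^4\le K\E_{-1}(\E_1h^2)^2\le K\{\E_1(\E_{-1}h^4)^{1/2}\}^2\le K^d(\E h^2)^2 .
\]
Take $d=2m$ and $h=\sum_{j=1}^p\prod_{i=1}^m\langle Z_j^{(2i-1)},Z_j^{(2i)}\rangle$. Expanding the powers,
\[
\E h^2=\sum_{j,k}\|\Sigma_{jk}\|^{2m},\qquad\E h^4=\sum_{j,k,j',k'}\|\E(Z_j\otimes Z_k\otimes Z_{j'}\otimes Z_{k'})\|^{2m}.
\]
For nulls $q=(j,k)$ and $q'=(j',k')$, the last summand equals $\rho_{qq'}^{2m}$. \hfill$\Box$

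\subsection{Proof of Lemma \ref{L6}}

We split the fourth-moment matrix into two triangular parts, in analogy with the row and column decomposition of Lust-Piquard and Pisier (1991).

Let $\mathbf Z=\sum_r\xi_r(\theta_{r1},\dots,\theta_{rp})$ be the Karhunen--Lo\`eve expansion of the whole vector. The $\xi_r$ are uncorrelated linear functionals of $\mathbf Z$ with unit variance. The vectors $(\theta_{rj})_j$ are orthogonal, and their squared norms $\sigma_r>0$ sum to $p$. For double indices $a=(r,s)$ and $b=(r',s')$, put
\[
\sigma_a=\sigma_r\sigma_s,\qquad t_{ab}=\E(\xi_r\xi_s\xi_{r'}\xi_{s'}),\qquad\theta_a^{jk}=\theta_{rj}\otimes\theta_{sk}.
\]
Then $\sum_{j,k=1}^p\langle\theta_a^{jk},\theta_b^{jk}\rangle=\sigma_aI(a=b)$. Apply \eqref{hyper} to $h=\sum_{r\le N}\sqrt{\sigma_r}\,\xi_r^{(1)}\xi_r^{(2)}$ and let $N\to\infty$. This gives
\[
\sum_{a,b}\sqrt{\sigma_a\sigma_b}\,t_{ab}^2\le K^2p^2 .
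\]

Let $t^+_{ab}$ equal $t_{ab}$, $t_{ab}/2$ or $0$ according as $\sigma_a$ is less than, equal to or greater than $\sigma_b$. Thus $t_{ab}=t_{ab}^+ + t_{ba}^+$. On a Hilbert space with orthonormal basis $(e_b)$, define
\[
\Theta_qe_b=\theta_b^q,\qquad\Psi_qe_b=\sum_at^+_{ab}\theta_a^q .
\]
By orthogonality,
\[
\sum_q\|\Psi_q\|^2\le\sum_{a,b}\sigma_a(t_{ab}^+)^2\le\sum_{a,b}\sqrt{\sigma_a\sigma_b}\,t_{ab}^2\le K^2p^2 .
\]
The same calculation shows that the series defining $\Psi_q$ converges in Hilbert--Schmidt norm. For nulls $q$ and $q'$,
\[
\Gamma_{qq'}=\E(W_q\otimes W_{q'})=\sum_{a,b}t_{ab}\,\theta_a^q\otimes\theta_b^{q'}=\Psi_q\Theta_{q'}^*+\Theta_q\Psi_{q'}^* .
\]
The series here is the limit over truncated expansions of $\mathbf Z$, which converge in fourth mean by dominated convergence. Finally, $\Sigma_{jj'}=\sum_r\theta_{rj}\otimes\theta_{rj'}$. Hence $\Theta_q\Theta_{q'}^*$ is the tensor product of the operators $\Sigma_{jj'}$ and $\Sigma_{kk'}$, and its norm is $\|\Sigma_{jj'}\|\,\|\Sigma_{kk'}\|$. \hfill$\Box$

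\end{document}
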